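\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\kt{\bm k}
\def\mut{\bm \mu^\prime}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cP{\mathcal P}
\def\cc{\mathsf c}
\def\MS{\overline{\rm MS}}
\def\nn{\nonumber}

\title{Parton Branching TMDs at N$^3$LL and at any logarithmic order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Parton Branching (PB) method, transverse momentum dependent densities (TMDs) are generated by a unitary, angular ordered cascade. The highest accuracy reached so far is NNLL, for the Sudakov form factor. We construct, for every $n$, a PB equation whose complete solution reproduces TMD factorization at N$^n$LL, including matching coefficients and flavor mixing. The only assumption on the QCD coefficients is their standard endpoint behavior. Momentum is conserved exactly, and at small coupling all branching rates can be made non-negative. We give the kernels explicitly through N$^3$LL and identify an NNLL term that present PB evolution does not contain.
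\end{abstract}

\section{Introduction}

TMD factorization~\cite{CSS,hard} resums the large logarithms in observables such as the Drell-Yan (DY) transverse momentum spectrum. The PB method~\cite{PB1,PB2} produces TMDs from a branching process, which makes them usable in event generators. Its applications to multijet merging, photon densities and heavy flavors are reviewed in~\cite{review}. They rest on an evolution with at most next-to-leading logarithmic (NLL) Sudakov accuracy.

The most accurate PB evolution to date is that of~\cite{NNLL,NNLL26}. It obtains the NNLL Sudakov coefficients from two-loop splitting functions and the soft-gluon coupling of~\cite{BEM,CdFG}. That analysis concerns the no-branching probability. The TMD also depends on the real emissions, which must reproduce the matrix of collinear matching coefficients. Angular ordering makes this nontrivial, because the emissions are not ordered in transverse momentum and their flavor matrices do not commute.

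In this article we solve the full PB equation in the resummation limit and invert the solution to find the kernels at every order. Analytic resummation is already available at N$^3$LL and beyond. It has been evaluated by Monte Carlo methods~\cite{RadISH} and interfaced to showers~\cite{Geneva}. What is new here is that the unitary branching equation itself has this accuracy.

Several ingredients come from earlier work. Branching equations were studied in impact parameter space in~\cite{Kwiecinski}. Logarithmic moments of the Bessel function~\cite{EV} and the absorption of matching coefficients into evolution kernels~\cite{Bozzi,RadISH} are standard in resummation. Factorization schemes adapted to a shower were constructed at one loop in~\cite{Krk}. A term proportional to $\beta_0\zeta_2$, similar to our $w$ below, appears in NNLL final-state showers~\cite{PanScales}.

\section{Parton Branching evolution equations}

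We work in QCD with $n_f\le6$ massless flavors and unpolarized partons. Let $t=\ln\mu^2$ and $a_t=\alpha_s(\mu^2)/2\pi$. All series are written as $\sum_k a^kX^{(k)}$, so $P^{(1)}$ is the leading order splitting function. On such series $d/dt$ acts as
\[
\partial=-(\beta_0a^2+\beta_1a^3+\dots)\frac{d}{da},\qquad \beta_0=\frac{11C_A-4T_Rn_f}{6}.
\]
Quantities with one flavor index are regarded as diagonal matrices. One example is $\cc$, with $\cc_q=C_F$ and $\cc_g=C_A$. We call a matrix entry \emph{flavor-changing} if it connects two different quark or antiquark species.

For the momentum weighted TMD $\tilde\cA_i=x\cA_i$ we consider
\begin{align}
\tilde\cA_i(x,\kt,\mu^2)={}&\Delta_i(\mu^2)\tilde\cA_i(x,\kt,\mu_0^2)
+\int_{\mu_0<|\mut|<\mu}\frac{d^2\mut}{\pi\mu'^2}\frac{\Delta_i(\mu^2)}{\Delta_i(\mu'^2)}
\Big[w_i\,\tilde\cA_i(x,\kt+\mut,\mu'^2)\nn\\
&+\sum_j\int_x^1dz\,\hat P_{ij}\,\tilde\cA_j\Big(\frac xz,\kt+\kappa_{ij}(1-z)\mut,\mu'^2\Big)\Big].
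\label{eq:PB}
\end{align}
The Sudakov form factor is fixed by unitarity,
\begin{equation}
\Delta_i(\mu^2)=\exp\Big\{-\int_{\mu_0^2}^{\mu^2}\frac{d\mu'^2}{\mu'^2}\Big[w_i+\sum_j\int_0^1dz\,z\hat P_{ji}\Big]\Big\}.
\label{eq:Sud}
\end{equation}
The emitted transverse momentum is $q=\kappa_{ij}(1-z)\mu'$. Here $\kappa_{ij}$ is a constant $\kappa\ge1$ when a gluon $j$ turns into a quark or antiquark $i$, and is 1 otherwise. With $t=\ln\mu'^2$ and $u=u_{ij}(z)=\ln(\mu'^2/q^2)$, the kernels are
\begin{equation}
\hat P_{ij}=\frac{h_i(a_t)}{h_j(a_t)}\,\cP_{ij}(z,a_{t-u}),\qquad
\cP_{ij}(z,a)=\delta_{ij}\frac{\hat A_i(a)}{1-z}+R_{ij}(z,a),\qquad w_i=w_i(a_t).
\label{eq:kernel}
\end{equation}
We set the coupling to zero below a fixed scale $q_0\le\mu_0/2$, which implements the dynamical resolution scale~\cite{dyn}. We take $q_0$ large enough that $h_i=1+O(a)$ is positive. The starting TMD is a collinear density times a normalized, isotropic $\kt$ distribution with finite variance.

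For $w=0$ and $h=\kappa=1$, eq.~\eqref{eq:PB} is the equation of~\cite{review} with coupling $\alpha_s(q^2)$. The term $w=O(a^2)$ is a transverse kick at $z=1$. The choice $\kappa>1$ will be needed only for positivity.

\section{Logarithmic accuracy}

We take moments $\int dx\,x^{N-1}$ and Fourier transform $\kt$ to $\bm b$. Put $b_0=2e^{-\gamma_E}$, $\mu_b=b_0/b$, $t_b=\ln\mu_b^2$, $t_Q=\ln Q^2$ and $L=t_Q-t_b$. The couplings at these two scales are $a_b$ and $a_Q$. The DY spectrum at small transverse momentum is proportional to $H(a_Q)F_qF_{\bar q}$, where~\cite{CSS,hard}
\begin{equation}
F_i=S_i\,[C(N,a_b)f(N,\mu_b)]_i,\qquad
\ln S_i=-\frac12\int_{t_b}^{t_Q}dt\,\big[(t_Q-t)A_i(a_t)+B_i(a_t)\big].
\label{eq:CSS}
\end{equation}
Here $A^{(1)}=2\cc$, and the $\MS$ densities obey $df/dt=\gamma f$, with $\gamma$ the moments of $P$. N$^n$LL accuracy means a relative error $O(a^n)$ at fixed $aL$. It requires $A$ through $a^{n+1}$, $B$ and $\gamma$ through $a^n$, and $C$ and $H$ through $a^{n-1}$.

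The product $Cf$ evolves with
\begin{equation}
\Gamma=C\gamma C^{-1}+(\partial C)C^{-1}.
\end{equation}
We take two endpoint properties of $\Gamma$ as input from QCD.

\smallskip\noindent
(E1) In $z$ space,
\begin{equation}
\Gamma_{ij}(z)=\delta_{ij}\Big[\frac{A_i}{(1-z)_+}+g_i\,\delta(1-z)\Big]+\Gamma^{\rm reg}_{ij}(z).
\label{eq:E1}
\end{equation}
At each order, $\Gamma^{\rm reg}$ and $z(1-z)\,d\Gamma^{\rm reg}/dz$ are bounded by $1/z$ times a polynomial in $|\ln z|$ and $|\ln(1-z)|$.

\smallskip\noindent
(E2) The flavor-changing entries vanish as $1-z$ times logarithms for $z\to1$.

\smallskip
The pole in \eqref{eq:E1} has residue $A$ because, at large $N$, the matching coefficient depends on $N$ and the Collins-Soper scale $\zeta$ only through $\zeta/N^2$. This follows from joint threshold and TMD factorization~\cite{LWZ,Kang} and is confirmed through three loops~\cite{Luo,Kang}. Property (E2) is the usual threshold suppression of a channel that needs two soft quarks. We use it only for positivity.

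\begin{theorem}
Let $n\ge1$ and $\kappa\ge1$, and let (E1) hold through order $a^n$. There are polynomials in $a$, namely $\hat A$ of degree $n+1$, $R$ and $w$ of degree $n$, and $h$ and a matrix $Z(N,a)$ of degree $n-1$, with the following properties.

Fix $N$ with ${\rm Re}\,N>1$, and let $a_b\to0$ with $0\le a_bL\le\lambda$. Let $f^{\rm PB}$ be the $\kt$ integral of the solution $\cA$ of \eqref{eq:PB}. Let $f$ be the solution of the $\MS$ evolution equation with $f^{\rm PB}=Zf$ at the scale $Q$.
\begin{enumerate}
\item[i)] The TMD satisfies
\begin{equation}
\cA_i(N,b,Q)=h_i(a_Q)\,S_i\Big[\Big(C(N,a_b)+O(a_b^n)+O\big(a_b(Qb)^{-1/4}\big)\Big)f(N,\mu_b)\Big]_i .
\label{eq:main}
\end{equation}
This holds with any fixed $\lambda$ for quarks, and with $\lambda=1/8$ for the gluon.
\item[ii)] $f^{\rm PB}$ conserves momentum exactly, and $f^{\rm PB}=(Z+O(a^n))f$ at all scales from $\mu_b$ to $Q$.
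\item[iii)] Let (E2) also hold and fix $0<x_0<1/2$. Take $\kappa$, and then $q_0$, sufficiently large. Replacing $\cP_{ij}$ by its positive part for $z\ge x_0$ preserves i) and ii). The evolution for $x\ge x_0$ is then a Markov process with non-negative rates.
\end{enumerate}
\end{theorem}

The last error term in \eqref{eq:main} is a power correction. Two such TMDs, with the hard factor $H/h_q^2$, therefore give the DY cross section in $b$ space at N$^n$LL. Any $\lambda>0$ fixes all towers of logarithms, since each tower is a power series in $aL$.

\section{Solution in impact parameter space}

Write $\cA_i=h_i\cB_i$, $\tau=t-t_b$ and $J(\tau)=J_0(b_0e^{\tau/2})$. Define the integrable kernel
\begin{equation}
X(z,a)=z^{N-1}R(z,a)+\hat A(a)\frac{z^{N-1}-1}{1-z}.
\label{eq:X}
\end{equation}
Functions of $u$ multiply matrices entry by entry. On the diagonal $dz/(1-z)=du/2$, so \eqref{eq:PB} becomes $d\cB/dt=K\cB$ with
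\begin{align}
K&=d-w\,[1-J(\tau)]-\frac12\int_{-\infty}^\tau d\tau'\hat A(a_{t_b+\tau'})[1-J(\tau')]+\int_0^1dz\,X(z,a_{t-u})J(\tau-u),\label{eq:K}\\
d_i&=-\partial\ln h_i-\sum_j\frac{h_j}{h_i}\int_0^1dz\,X_{ji}(z,a_{t-u})\Big|_{N=2}.\label{eq:d}
\end{align}
At $b=0$, the density $\hat f=h^{-1}f^{\rm PB}$ evolves with
\begin{equation}
\hat\gamma=d+\int_0^1dz\,X(z,a_{t-u})\simeq d+\int_0^1dz\,e^{-u\partial}X(z,a_t),
\label{eq:gh}
\end{equation}
where $\simeq$ denotes the asymptotic series in the coupling.

Let $\chi_u(\tau)=J(\tau-u)-\Theta(-\tau)$ and $\phi=\chi_0$. The bounds $|J_0(x)|\le\min(1,x^{-1/2})$ and $1-J_0(x)\le x^2/4$, with $u\ge-\ln\kappa^2$, give
\begin{equation}
|\chi_u(\tau)|\lesssim\min\big(1,e^{(u-|\tau|)/4}\big).
\label{eq:chibound}
\end{equation}
For $-1<{\rm Re}\,\nu<1/4$, the Mellin transform of $J_0$ gives
\begin{equation}
\int d\tau\,e^{\nu\tau}\chi_u(\tau)=\frac{G(\nu)e^{\nu u}-1}{\nu},\qquad
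G(\nu)=e^{2\gamma_E\nu}\frac{\Gamma_E(1+\nu)}{\Gamma_E(1-\nu)}=1-\frac{2\zeta_3}{3}\nu^3+O(\nu^5),
\label{eq:G}
\end{equation}
with $\Gamma_E$ the Euler function. We set $\Phi(\nu)=(G(\nu)-1)/\nu$.

We also need a class of kernels. For $N_0>1$ put $y=-\ln z$ and $r(y)=z^{N_0}R(z)$, with $r=0$ for $y<0$. Products of moments become convolutions in $y$. Let $T_\delta r(y)=r(y-\delta)$ and
\[
\|r\|_{(\epsilon)}=\|r\|_1+\sup_{\delta>0}\delta^{-\epsilon}\|T_\delta r-r\|_1 .
\]
We call $R$ \emph{regular} if, for every $N_0>1$, $r$ lies in $L^p$ for all $1\le p<\infty$ and $\|r\|_{(\epsilon)}<\infty$ for some $0<\epsilon<1$. We call it \emph{suppressed} if, in addition, $r/y$ lies in all these $L^p$. By (E1), $\Gamma^{\rm reg}$ is regular. By (E2), its flavor-changing entries are suppressed. For regular $R$, H\"older's inequality and $e^{u/4}\le(1-z)^{-1/2}$ give
\begin{equation}
\int_0^1dz\,|X^{(k)}|\,|u|^s\,e^{u/4}<\infty\qquad\text{for all }s\ge0.
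\label{eq:int}
\end{equation}

\begin{lemma}
Let $\hat A=2\cc\,a+\dots$, $R$ and $w$ be polynomials in $a$ that vanish at $a=0$, with $R$ regular. Let $d(t)$ be any bounded diagonal matrix with an asymptotic series starting at $O(a_t)$. Let $\hat A$, $w$ and $d$ be the same for all quark species. In the limit of the Theorem, for every $m$,
\begin{equation}
\cB_i(N,b,Q)=\hat S_i\Big[\Big(M(N,a_b)+O(a_b^m)+O(a_be^{-L/8})\Big)\hat f(N,\mu_b)\Big]_i .
\label{eq:fact}
\end{equation}
Here $\hat S$ is $S$ with $A$ replaced by $G(\partial)\hat A$ and $B$ replaced by $\hat B=2w-2d-\Phi(\partial)\hat A$. The coefficient $M^{(k)}$ of the series $M=1+O(a)$ depends only on the kernels through order $a^k$. All series are truncated at a sufficiently high order.
\end{lemma}

\begin{proof}
We compare $K$ with a generator $K_0$ that is collinear below $\mu_b$ and diagonal above it. For $\tau<0$ let $K_0=\hat\gamma$. For $\tau>0$ let
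\begin{equation}
K_0=d-w-\frac12\int_0^\tau d\tau'\hat A(a_{t_b+\tau'})+\frac12\int_{-\infty}^\infty d\tau'\hat A(a_{t_b+\tau'})\phi(\tau').
\label{eq:K0}
\end{equation}
The difference is exactly
\begin{equation}
\delta K=\int_0^1dz\,X(z,a_{t-u})\chi_u(\tau)+w\,\phi(\tau)+\frac12\int d\tau'\hat A(a_{t_b+\tau'})\phi(\tau')\big[\Theta(\tau-\tau')-\Theta(\tau)\big].
\label{eq:dK}
\end{equation}
Let $dE/d\tau=K_0E$ with $E(0)=1$, and write $\cB=EY$. Then $dY/d\tau=VY$ with $V=E^{-1}\delta K\,E$. At the starting scale $Y=(1+O(b^2))\hat f(\mu_b)$.

Write $a=a_b$ and $W=\ln^2a$, and call a term negligible if it is $O(a^m)$ for all $m$. Since $t_b\sim1/(\beta_0a)$, positive powers of $b$ and of $e^{-W}$ are negligible. By \eqref{eq:chibound} and \eqref{eq:int}, $\|\delta K\|\lesssim e^{-|\tau|/4}$. For $\tau\ge-W$ this improves to $ae^{-|\tau|/4}$. Indeed, the coupling is $O(a)$ for $\ln q^2>t_b/2$, and the contribution of softer emissions carries an extra power of $b$. We treat three regions.

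\emph{Region $\tau<-W$.} We have $a_{t-u}\lesssim a_t(1+|u|)$, so $\|\hat\gamma\|\lesssim a_t$. Since $\int^{t_b}dt\,a_t=O(|\ln a|)$, the norms of $E^{\pm1}$ are bounded by a power of $1/a$. The integral of $\|V\|$ over this region is negligible.

\emph{Region $W<\tau\le L$.} Here $E$ is diagonal. The vector $\cB/E_q$ evolves with $\delta K$ plus a diagonal matrix. That matrix vanishes for quarks, and its gluon entry is at most $O(a)$ because $C_A>C_F$. As $aL\le\lambda$, Gronwall's inequality shows that $\cB/E_q$ grows by at most a constant factor. Its quark components, which are those of $Y$, then change by $O(e^{-W/4})$ relative to $\|Y(W)\|$. For the gluon component we use
\[
(E_q/E_g)^{\pm1}\lesssim\exp\big[(1+o(1))(C_A-C_F)a\tau^2/2\big]\le e^{\tau/8}\qquad(a\tau\le1/8).
\]
Thus $\|V\|\lesssim ae^{-\tau/8}$, and this region is again negligible.

\emph{Region $|\tau|\le W$.} The parts of the integrals with $u>W$ or $|\tau'|>W$ are negligible. In the rest we Taylor expand every coupling about $t_b$, and we expand $E$, which is allowed since $aW^2\to0$. We then restore the full integration ranges. This gives
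\[
V=\sum_{k\le m}a^kV^{(k)}(\tau)+O(a^{m+1}W^{{\rm const}}),
\]
where each $V^{(k)}$ is bounded by $e^{-|\tau|/4}$ times a polynomial in $|\tau|$. Up to $O(a^m)$, the evolution of $Y$ across this region is therefore the ordered exponential
\begin{equation}
M={\rm T}\exp\int_{-\infty}^\infty d\tau\sum_ka^kV^{(k)}(\tau),
\label{eq:M}
\end{equation}
expanded in $a$. If $L<W$, stopping at $\tau=L$ changes the result by $O(ae^{-L/8})$.

It remains to identify $E(L)$. By \eqref{eq:G}, the last term of \eqref{eq:K0} has the series $\frac12\Phi(\partial)\hat A(a_b)$. Since $\partial\Phi(\partial)=G(\partial)-1$,
\[
K_0\simeq-\frac12\int_{t_b}^tdt'\,[G(\partial)\hat A](a_{t'})-\frac12\hat B(a_t).
\]
Integration over $t$ gives $E(L)=\hat S\,(1+O(a^m))$.
\end{proof}

\section{Splitting functions at all orders}

By Lemma 1, we need
\begin{equation}
G(\partial)\hat A=A,\qquad \hat B=B,\qquad \hat\Gamma\equiv M\hat\gamma M^{-1}+(\partial M)M^{-1}=\Gamma .
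\label{eq:cond}
\end{equation}
We first solve these conditions with $d$ treated as free. We then choose $h$ so that $d$ satisfies the unitarity relation \eqref{eq:d}.

\paragraph{Soft terms.}
For $R=0$ all matrices are diagonal, so $\ln M\simeq\int d\tau\,\delta K$. The $\tau$ integral of $\Theta(\tau-\tau')-\Theta(\tau)$ is $-\tau'$. Eqs.~\eqref{eq:G} and \eqref{eq:dK} therefore give
\begin{equation}
\int d\tau\,\delta K\simeq\int_0^1dz\,\frac{G(\partial)-e^{-u\partial}}{\partial}X+\Phi(\partial)w-\frac12\Phi'(\partial)\hat A .
\label{eq:lin}
\end{equation}
Apply $\partial$, add \eqref{eq:gh}, and use $\nu\Phi'=G'-\Phi$. All powers of $u$ cancel:
\begin{equation}
\hat\Gamma=G(\partial)\Big[\int_0^1dz\,X+w\Big]-\frac12G'(\partial)\hat A-\frac12\hat B .
\label{eq:ab}
\end{equation}
We choose
\begin{equation}
\hat A=G(\partial)^{-1}A,\qquad
w=G(\partial)^{-1}\Big[g+\frac B2+\frac12G'(\partial)\hat A\Big],\qquad
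d=w-\frac B2-\frac12\Phi(\partial)\hat A .
\label{eq:soft}
\end{equation}
The first two conditions in \eqref{eq:cond} then hold, and $\hat\Gamma|_{R=0}$ equals the singular part of \eqref{eq:E1}.

\paragraph{Regular terms.}
We must show that including $R$ produces no further singular terms. Otherwise the recursion would leave the form \eqref{eq:kernel}.

\begin{lemma}
With $\hat A$, $w$ and $d$ fixed,
\[
\hat\Gamma^{(k)}=\hat\Gamma^{(k)}\big|_{R=0}+R^{(k)}+\Lambda^{(k)},
\]
where $\Lambda^{(k)}$ depends only on $R^{(1)},\dots,R^{(k-1)}$ and is regular if they are. If their flavor-changing entries are suppressed, so are those of $\Lambda^{(k)}$.
\end{lemma}

\begin{proof}
Only $M^{(1)},\dots,M^{(k-1)}$ enter $\hat\Gamma^{(k)}$. Hence $R^{(k)}$ occurs only through the leading term of \eqref{eq:gh}.

By \eqref{eq:X} and \eqref{eq:M}, an entry of $\Lambda^{(k)}$ is a finite sum of integrals over times $\tau_1,\tau_2,\dots$. Each integrand is a product of scalar functions of the times and of hard and soft factors,
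\[
\int dz\,z^{N-1}R^{(l)}_{ij}\,u^s\,\eta,\qquad \int dz\,\frac{z^{N-1}-1}{1-z}\,u^s\,\eta,
\]
where $\eta$ is 1 or $\chi_u(\tau_\alpha)$. There is at least one hard factor. Each time occurs in one $\chi_u$ or in one exponentially decaying scalar factor. Its other occurrences are polynomial.

If $r$ is regular, so is $u^sr$. The $L^p$ bounds follow from H\"older's inequality. For the shift bound, the range $y<2\sqrt\delta$ contributes $O(\delta^{1/4})$ by the $L^2$ bound. On the remaining range, $u^s$ is logarithmically bounded and changes by $O(\delta^{1/2})$ times logarithms. H\"older's inequality also shows that $u^s$ preserves suppression.

For regular $r$, eq.~\eqref{eq:chibound} gives $\|\chi_ur\|_1\lesssim e^{-|\tau|/4}$. The bound $|d\chi_u/dy|\lesssim e^{|\tau|/2}$ gives $\|\chi_ur\|_{(\epsilon)}\lesssim e^{|\tau|/2}$. Their geometric mean with weights $5/6$ and $1/6$ is
\[
\|\chi_ur\|_{(\epsilon/6)}\lesssim e^{-|\tau|/8}.
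\]
Convolutions obey $\|r_1*r_2\|_{(\epsilon)}\le\|r_1\|_1\|r_2\|_{(\epsilon)}$. In a soft factor, $z^{N-1}-1$ acts as $z^{N_0-1}T_y-1$. Since $\|(T_\delta-1)(T_y-1)r\|_1\le2\min(\delta,y)^\epsilon\|r\|_{(\epsilon)}$, we have
\[
\|(z^{N_0-1}T_y-1)r\|_{(\epsilon/2)}\lesssim(1-z)^{\epsilon/2}\|r\|_{(\epsilon)}.
\]

Fix the times and the soft $z$ values, and let $\xi$ be the convolution of the hard factors with these soft operators applied. For some $\epsilon'>0$, the norm $\|\xi\|_{(\epsilon')}$ is bounded by a constant, times $(1-z)^{\epsilon'}$ for each soft factor, times $e^{-|\tau|/8}$ for each hard $\chi_u$. Each remaining soft integral $\int dz\,(1-z)^{\epsilon'-1}|u|^s|\eta|$ converges. For $\eta=\chi_u(\tau)$ it decays exponentially in $|\tau|$, by \eqref{eq:chibound}. All integrals therefore converge in $\|\cdot\|_{(\epsilon')}$.

By Young's inequality, $\|\xi\|_{2p}$ is bounded uniformly in the fixed variables. The interpolation $\|\xi\|_p\le\|\xi\|_1^\theta\|\xi\|_{2p}^{1-\theta}$ retains a positive power of the decay just found. So the integrals also converge in $L^p$, and $\Lambda^{(k)}$ is regular.

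A flavor-changing term contains either a flavor-changing hard factor or at least two hard factors. In the second case we use $|r_1*r_2(y)|\le y^{1-2/p}\|r_1\|_p\|r_2\|_p$ with $p$ arbitrarily large. Shifts to the right and convolutions with $L^1$ functions on $y>0$ are bounded in the norm $\|r/y\|_p$. In both cases, then, $\|\xi/y\|_p$ is uniformly bounded for every $p$. Finally,
\[
\|\xi/y\|_p\le\|\xi\|_1^\theta\,\big\|\xi/y^{1/(1-\theta)}\big\|_{p'}^{1-\theta},\qquad \frac1p=\theta+\frac{1-\theta}{p'}.
\]
For small $\theta$ the last norm is uniformly bounded, by H\"older's inequality. The integrals therefore converge in this weighted norm too.
\end{proof}

The third condition in \eqref{eq:cond} is now solved, with regular kernels, by the recursion
\begin{equation}
R^{(k)}=\Gamma^{{\rm reg}(k)}-\Lambda^{(k)}.
\label{eq:rec}
\end{equation}

\paragraph{Unitarity.}
Let $Z_0=M^{-1}C$. From $\partial M=\Gamma M-M\hat\gamma$ and $\partial C=\Gamma C-C\gamma$ we obtain
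\begin{equation}
\partial Z_0=\hat\gamma Z_0-Z_0\gamma .
\label{eq:Z}
\end{equation}
Define
\begin{equation}
h_j=\sum_i\big[Z_0^{-1}(N=2)\big]_{ij},\qquad Z=hZ_0 .
\label{eq:h}
\end{equation}
The $\MS$ momentum sum rule is $\sum_i\gamma_{ij}(2)=0$. With \eqref{eq:Z} it gives $\partial h_i+\sum_jh_j\hat\gamma_{ji}(2)=0$, which is precisely \eqref{eq:d}. This rescaling is the $h$-transform of Markov process theory.

\begin{proof}[Proof of parts i) and ii) of the Theorem]
Truncate the series at the stated degrees and define $\Delta_i$ by \eqref{eq:Sud}. Momentum is then conserved exactly. The resulting $d$ differs from \eqref{eq:soft} by $O(a^{n+1})$. Hence $G(\partial)\hat A=A+O(a^{n+2})$ and $\hat B=B+O(a^{n+1})$. For $L\le\lambda/a$ this gives $\hat S=S\,(1+O(a^n))$.

Eq.~\eqref{eq:Z} holds up to $O(a^{n+1})$. So $\hat f$ and $Z_0f$ obey the same equation up to that order, and they agree at $Q$ up to $O(a^n)$. Gronwall's inequality on an interval of length $\lambda/a$ gives $\hat f=(Z_0+O(a^n))f$, which is ii). Inserting this in \eqref{eq:fact} and using $MZ_0=C+O(a^n)$ gives i).
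\end{proof}

\section{NNLL and N$^3$LL kernels}

We use the hard resummation scheme of~\cite{hard}. In our normalization it has
\[
C^{(1)}_{qq}=C_F(1-z),\quad C^{(1)}_{gq}=C_Fz,\quad C^{(1)}_{qg}=2T_Rz(1-z),\quad C^{(1)}_{gg}=0,
\]
together with $B^{(1)}=-2g^{(1)}$ and $B^{(2)}=-2g^{(2)}+2\beta_0\zeta_2\cc$. Eq.~\eqref{eq:soft} gives $\hat A^{(k)}=A^{(k)}$ for $k\le3$, $w^{(1)}=0$, and
\begin{equation}
\hat A^{(4)}=A^{(4)}-8\zeta_3\beta_0^3\cc,\qquad w^{(2)}=\beta_0\zeta_2\cc,\qquad w^{(3)}=g^{(3)}+\tfrac12B^{(3)}-4\zeta_3\beta_0^2\cc .
\label{eq:softN3}
\end{equation}

For the splitting functions we need $M$ through second order. Write $\langle\varphi\rangle_k=\int dz\,X^{(k)}\varphi(u)$ and $u_+=\max(u,0)$. We show that
\begin{align}
M^{(1)}&=\langle u\rangle_1,\qquad
M^{(2)}=\langle u\rangle_2+\tfrac12\beta_0\langle u^2\rangle_1+\tfrac12\big(M^{(1)}\big)^2+\Omega,\label{eq:M12}\\
\Omega&=-\tfrac43\zeta_3\beta_0\cc+\tfrac12\big[\langle u^2\rangle_1,g^{(1)}\big]+\tfrac16\big[\cc,\langle u_+^3\rangle_1\big]\nn\\
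&\quad+\tfrac12\int dz_1dz_2\,X^{(1)}(z_1)X^{(1)}(z_2)\,(u_1-u_2)\min(u_1,u_2).\nn
\end{align}
In the last line, $u_1$ and $u_2$ belong to the entries of the first and second matrix.

At first order, with $\psi(\tau)=\int_{-\infty}^\tau\phi$,
\[
\delta K^{(1)}=\langle\chi_u\rangle_1+\cc\,\psi,\qquad
E^{(1)}=\tau g^{(1)}+\Theta(-\tau)\,\tau\langle1\rangle_1-\tfrac12\Theta(\tau)\,\tau^2\cc .
\]
Eq.~\eqref{eq:M} gives $M^{(1)}=\int\delta K^{(1)}$ and
\[
M^{(2)}=\int\delta K^{(2)}+\int\big[\delta K^{(1)},E^{(1)}\big]+\iint_{\tau_1>\tau_2}\delta K^{(1)}(\tau_1)\,\delta K^{(1)}(\tau_2).
\]
Eq.~\eqref{eq:lin} holds for any $R$. It yields $M^{(1)}$, the first two terms of $M^{(2)}$ in \eqref{eq:M12}, and the $\zeta_3$ term. The commutator with $g^{(1)}$ follows from $\int\tau\chi_u=u^2/2$. Since $\int\psi=0$, the remaining terms are $X^{(1)}(z_1)X^{(1)}(z_2)I_1$ and $[X^{(1)},\cc]\,I_2$, integrated over $z$, where
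\begin{align*}
I_1&=\iint_{\tau_1>\tau_2}\chi_{u_1}(\tau_1)\chi_{u_2}(\tau_2)+\frac{u_1^2}{2}-\int_{\tau>0}\tau\chi_{u_1}-\int_{\tau<0}\tau\chi_{u_2},\\
I_2&=\iint_{\tau_1>\tau_2}\chi_u(\tau_1)\psi(\tau_2)-\frac12\int_{\tau>0}\tau^2\chi_u-\int_{\tau<0}\tau\psi .
\end{align*}
Insert $\Theta(x)x^k/k!=\int\frac{d\nu}{2\pi i}\,e^{\nu x}\nu^{-k-1}$, on a vertical line with small positive real part. The transform of $\chi_u$ is \eqref{eq:G}, and that of $\psi$ is $(1-G)/\nu^2$. Because $G(\nu)G(-\nu)=1$, the function $G$ cancels from both expressions:
\begin{align*}
I_1&=\frac{u_1^2}2-\int\frac{d\nu}{2\pi i}\frac{e^{\nu(u_1-u_2)}-1}{\nu^3}=\frac{u_1u_2+(u_1-u_2)\min(u_1,u_2)}2,\\
I_2&=-\int\frac{d\nu}{2\pi i}\frac{e^{\nu u}-1}{\nu^4}=-\frac{u_+^3}6 .
\end{align*}
This proves \eqref{eq:M12}.

Let $\Pi^{(k)}=d^{(k)}+\langle1\rangle_k$. For $z<1$ its inverse Mellin transform is the required kernel $\cP^{(k)}(z)$. Eq.~\eqref{eq:gh} gives $\hat\gamma^{(1)}=\Pi^{(1)}$ and
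\[
\hat\gamma^{(2)}=\Pi^{(2)}+\beta_0M^{(1)},\qquad
\hat\gamma^{(3)}=\Pi^{(3)}+2\beta_0\langle u\rangle_2+\beta_1M^{(1)}+\beta_0^2\langle u^2\rangle_1 .
\]
Expanding $M\hat\gamma+\partial M=\Gamma M$, we find $\Pi^{(1)}=\gamma^{(1)}$ and
\begin{align}
\Pi^{(2)}&=\Gamma^{(2)}+\big[\gamma^{(1)},M^{(1)}\big],\label{eq:P2}\\
\Pi^{(3)}&=\Gamma^{(3)}+\Gamma^{(2)}M^{(1)}-M^{(1)}\Pi^{(2)}+\big[\gamma^{(1)},M^{(2)}\big]+2\beta_0\Omega,\label{eq:P3}
\end{align}
where
\begin{align*}
\Gamma^{(2)}&=\gamma^{(2)}+[C^{(1)},\gamma^{(1)}]-\beta_0C^{(1)},\\
\Gamma^{(3)}&=\gamma^{(3)}+[C^{(2)},\gamma^{(1)}]+C^{(1)}\gamma^{(2)}-\Gamma^{(2)}C^{(1)}-2\beta_0C^{(2)}-\beta_1C^{(1)} .
\end{align*}
Eqs.~\eqref{eq:h}--\eqref{eq:P3} specify the N$^3$LL evolution completely. All coefficients that enter are known~\cite{hard,MVV,LiZhu,cusp}.

\paragraph{Comparison with present NNLL evolution.}
A non-singlet combination obeys a scalar equation, so \eqref{eq:ab} holds for it with $R\ne0$. Its $b$ dependence in \eqref{eq:fact} is governed by
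\[
\frac{d}{dt_b}\ln\big(\hat SM\hat f\big)=\frac L2\,G(\partial)\hat A+\int_0^1dz\,X+w+O(a_b^3).
\]
The evolution of~\cite{NNLL,NNLL26} uses $\cP^{(2)}=P^{(2)}$ and $w=0$. Agreement with \eqref{eq:CSS} instead requires $\cP^{(2)}=P^{(2)}-\beta_0C_F(1-z)$ and $w^{(2)}=\beta_0\zeta_2C_F$. Even with the correct $A^{(3)}$, the earlier kernels give, at leading power,
\begin{equation}
\frac{d}{dt_b}\ln\frac{F_{\rm ns}}{\cA_{\rm ns}}=\beta_0C_F\,a_b^2\Big[\zeta_2-\frac1{N(N+1)}\Big]+O(a_b^3,a_b^4L).
\end{equation}
This integrates to a term of order $a^2L$, which is NNLL. It depends on $b$, so no hard factor or collinear starting distribution can supply it.

\section{Positivity and factorization scheme}

\begin{proof}[Proof of part iii) of the Theorem]
In a channel present at leading order, $P^{(1)}$ is bounded below on $[x_0,1)$ by a positive constant. On the diagonal it is bounded below by a positive constant over $1-z$. For small $a$ it follows that
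\[
\cP_{ij}\ge\sigma a-a^2\rho(z),
\]
with $\sigma>0$ and a non-negative $\rho$ that lies in $L^p(x_0,1)$ for all finite $p$.

Flavor-changing channels occur only for $n\ge2$. For them, eq.~\eqref{eq:P2} reads
\[
\cP^{(2)}_{ij}=P^{(2)}_{ij}+C^{(1)}_{qg}\otimes P^{(1)}_{gq}-P^{(1)}_{qg}\otimes C^{(1)}_{gq}
+\int_z^1\frac{dz_1}{z_1}P^{(1)}_{qg}(z_1)P^{(1)}_{gq}\Big(\frac z{z_1}\Big)\ln\frac{\kappa^2(1-z_1)^2}{(1-z/z_1)^2}.
\]
At $\kappa=1$ every term is $O(1-z)$. For $P^{(2)}_{ij}$ this follows from its explicit form~\cite{MVV}. The two convolutions have bounded integrands. For the last term, rescale $1-z_1$ by $1-z$, which leaves an integrable logarithm.

The coefficient of $\ln\kappa^2$ is at least a positive constant times $1-z$. For large $\kappa$ we therefore have $\cP^{(2)}_{ij}\ge\sigma(1-z)$. The higher orders are suppressed by Lemma 2 and \eqref{eq:rec}, so $\cP_{ij}\ge a(1-z)(\sigma a-a^2\rho)$ with $\rho$ as above.

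In both cases the negative part of $\cP_{ij}$ is supported where $a\rho>\sigma$. It is thus bounded by $a^2\rho\,(a\rho/\sigma)^m$ for every $m$, and its integral with weight $e^{u/4}$ is negligible. Removing it, in both \eqref{eq:PB} and \eqref{eq:Sud}, changes none of the bounds or asymptotic series used above.

Branchings with $z<x_0$ take a parton out of the range $x\ge x_0$ for good. They act only through the loss rate $\sum_j\int_0^{x_0}dz\,z\hat P_{ji}$, whose leading term is positive. The kick rate $w$ vanishes for $n=1$, and for $n\ge2$ its leading term is positive by \eqref{eq:softN3}. For large $q_0$ all rates are therefore non-negative. They are finite because of the cutoff $q>q_0$.
\end{proof}

The integrated TMD is a collinear density in the scheme defined by $Z$. At one loop $Z^{(1)}=h^{(1)}+C^{(1)}-M^{(1)}$, and the second moments in \eqref{eq:h} give
\begin{equation}
h_q^{(1)}=-5C_F,\qquad h_g^{(1)}=-\frac{203}{36}C_A+\Big(\frac{35}{18}-\frac23\ln\kappa^2\Big)T_Rn_f .
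\end{equation}
As a check, take $\kappa=1$ and replace $(1-z)^2$ by $(1-z)^2/z$ in the recoil. Then $Z^{(1)}$ becomes the Monte Carlo scheme transformation of~\cite{Krk}, with $h_q^{(1)}=-C_F(\pi^2/3+17/4)$.

Some change of scheme is needed in a probabilistic cascade of this kind. Suppose that $u$ in $q\to q$ branchings is drawn from any $z$-dependent probability distribution with finite mean $\bar u(z)$. Then $M^{(1)}_{qq}=\bar uP^{(1)}_{qq}$ for $z<1$, and $Z^{(1)}_{qq}=0$ forces $\bar u=(1-z)^2/(1+z^2)\le1$. By Jensen's inequality, the mean $q^2$ is at least $\mu'^2/e$ at every $z$. The mean $\kt^2$ then grows at a rate proportional to $\int dz\,zP^{(1)}_{qq}$ or faster, which diverges when the soft cutoff is removed. This is the instability found for transverse momentum ordering in~\cite{PB1,PB2}.

\section{Conclusion}

The angular ordered PB equation can reproduce TMD factorization at any logarithmic order, with exact momentum conservation and, at small coupling, non-negative rates. It needs modified splitting functions and one transverse kick of order $\alpha_s^2$. The explicit kernels take the method from an NNLL Sudakov form factor to a complete N$^3$LL TMD. Higher orders follow from \eqref{eq:soft}, \eqref{eq:rec} and \eqref{eq:h}.

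The result concerns unpolarized TMDs at fixed Mellin moment and perturbative $b$. It does not establish the accuracy of other observables of the cascade, and it does not include quark masses or QED. We have not determined the values of $\kappa$ and $q_0$ needed for positivity at realistic couplings. A numerical implementation and a fit of the starting distributions remain to be done.

\end{document}
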